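\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\rr}{{\mathbb{R}}}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\cB}{{\mathcal{B}}}
\newcommand{\cC}{{\mathcal{C}}}
\newcommand{\cD}{{\mathcal{D}}}
\newcommand{\cJ}{{\mathcal{J}}}
\newcommand{\cK}{{\mathcal{K}}}
\newcommand{\cL}{{\mathcal{L}}}
\newcommand{\cM}{{\mathcal{M}}}
\newcommand{\cN}{{\mathcal{N}}}
\newcommand{\cR}{{\mathcal{R}}}
\newcommand{\cS}{{\mathcal{S}}}
\newcommand{\cU}{{\mathcal{U}}}
\newcommand{\cV}{{\mathcal{V}}}
\newcommand{\e}{\epsilon}
\newcommand{\vip}{\vskip.12cm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\dd}{{\rm d}}
\newcommand{\sg}{{\rm sg}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\jp}{\langle p\rangle}

\begin{document}

\title[Sisyphus cooling, stable and Bessel processes]
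{The quantum master equation of Sisyphus cooling, stable and Bessel processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study an atom in a one-dimensional optical lattice, governed by the quantum master equation of
Sisyphus cooling. No semiclassical approximation or spatial averaging is made, and no parameter of the
equation is assumed to be small. Let $\beta=5U_0/(82E_R)$, where $U_0$ is the depth of the lattice and
$E_R$ the recoil energy. We show that the rescaled position is asymptotically Gaussian if $\beta\geq5$,
symmetric stable with index $(\beta+1)/3$ if $1\leq\beta<5$, and distributed as the integral of a
symmetric Bessel process if $\beta<1$. The momentum reaches a steady law if and only if $\beta>1$, and
this law has a power tail. Thus the phase diagram that Fournier and Tardif proved for a Fokker-Planck
approximation of this model is exact for the quantum dynamics.
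\end{abstract}

\maketitle

\section{Introduction and results}

We study the standard model of an atom cooled by two counter-propagating laser beams with orthogonal
linear polarizations (transition $1/2\to3/2$, low saturation), see \cite{dc,cd,mez}. The state of the atom
is a density matrix $\rho_t$ on $L^2(\rr;\mathbb{C}^2)$, which solves the Lindblad equation
\begin{equation}\label{me}
\partial_t\rho_t=-i[H,\rho_t]+\Gamma_0\!\!\sum_{q\in\{+,-,0\}}\int_{-1}^1
\Big(L_{q,u}\rho_tL_{q,u}^*-\tfrac12\{L_{q,u}^*L_{q,u},\rho_t\}\Big)N_q(u)\dd u.
\end{equation}
With $p=-i\partial_x$ and $s={\rm diag}(1,-1)$, the Hamiltonian is $H=p^2/2+(U_0/2)\,s\cos2x$. The jump
operators are $L_{q,u}=e^{-iux}B_q$, where
$$
B_+=\sin x\begin{pmatrix}1&0\\0&1/3\end{pmatrix},\quad
B_-=\cos x\begin{pmatrix}1/3&0\\0&1\end{pmatrix},\quad
B_0=\frac{\sqrt2}3\begin{pmatrix}0&\sin x\\\cos x&0\end{pmatrix}.
$$
The recoil $u\in[-1,1]$ has density $N_\pm(u)=\frac38(1+u^2)$ or $N_0(u)=\frac34(1-u^2)$, according to the
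polarization of the emitted photon. Planck's constant $\hbar$, the mass and the wave number are set to $1$, so that
the recoil energy is $E_R=1/2$. The lattice depth $U_0>0$, the scattering rate $\Gamma_0>0$ and the initial
state $\rho_0$ are arbitrary. Two numbers govern the large time behavior:
\begin{equation}\label{bn}
\beta=\frac{5U_0}{41}=\frac{5\,U_0}{82\,E_R}\qquad\hbox{and}\qquad\nu=\frac{41\,\Gamma_0}{45}.
\end{equation}

\subsection{Main results}

Let $X_t$ and $V_t$ be random variables distributed as the position and the momentum in the state $\rho_t$,
that is, $\E[e^{i\xi X_t}]=\Tr(\rho_te^{i\xi x})$ and $\E[e^{i\xi V_t}]=\Tr(\rho_te^{i\xi p})$. Arrows between
random variables denote convergence in law. We first say when cooling succeeds.

\begin{thm}\label{st}
(a) If $\beta>1$, then $V_t$ converges in law, as $t\to\infty$, to an even probability measure $\mu_\beta$
that does not depend on $\rho_0$. There is $c_\beta\in(0,\infty)$ such that
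$\mu_\beta([R,\infty))\sim c_\beta R^{1-\beta}/(\beta-1)$ as $R\to\infty$.

\vip
(b) If $\beta\leq1$, then $T^{-1}\int_0^T\PR(|V_t|\leq N)\dd t\to0$ as $T\to\infty$, for every $N>0$.
\end{thm}

Both $\mu_\beta$ and $c_\beta$ may also depend on $\Gamma_0$. We put $c_1=1$, $\alpha=(\beta+1)/3$ and
$$
\sigma_\beta^\alpha=\frac{3^{1-2\alpha}2^{\alpha-1}\pi\,\nu^{1-\alpha}c_\beta}{\Gamma(\alpha)^2\sin(\pi\alpha/2)}
\quad\hbox{for }\beta\in[1,5),\qquad\sigma_5^2=\frac{4c_5}{27\nu}.
$$
Let $W$ be a Brownian motion and $S^{(\alpha)}$ the L\'evy process with
$\E[\exp(ikS^{(\alpha)}_t)]=\exp(-t|k|^\alpha)$. For $\beta<1$, let $Y$ be the symmetric Bessel process of
dimension $1-\beta$ issued from $0$, see \cite[Section 2.2]{ft}. It is the diffusion on $\rr$ with generator
$\frac12|v|^\beta(|v|^{-\beta}f')'$, scale function $\sg(v)|v|^{1+\beta}$ and speed measure proportional to
$|v|^{-\beta}\dd v$. The following theorem is the main result of the paper.

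\begin{thm}\label{mr}
For every initial state and every $t>0$, the following limits hold as $\e\to0$.

\vip
(a) If $\beta>5$, then $\e^{1/2}X_{t/\e}\to\sigma_\beta W_t$, for some $\sigma_\beta>0$ depending only on $U_0$ and $\Gamma_0$.

\vip
(b) If $\beta=5$, then $\e^{1/2}|\log\e|^{-1/2}X_{t/\e}\to\sigma_5W_t$.

\vip
(c) If $1<\beta<5$, then $\e^{1/\alpha}X_{t/\e}\to\sigma_\beta S^{(\alpha)}_t$.

\vip
(d) If $\beta=1$, then $|\e\log\e|^{3/2}X_{t/\e}\to\sigma_1S^{(2/3)}_t$.

\vip
(e) If $\beta<1$, then $\e^{1/2}V_{t/\e}\to Y_{\nu t}$ and $\e^{3/2}X_{t/\e}\to\int_0^tY_{\nu r}\dd r$.
\end{thm}

The transitions therefore occur exactly at $U_0=16.4E_R$ and $U_0=82E_R$, whatever the scattering rate.
The steady law has a finite kinetic energy if and only if $U_0>49.2E_R$.

\vip

A quantum particle has no trajectory, but it can be observed several times. Fix a resolution $\ell>0$, and let
$\phi\geq0$ be the square root of the centered Gaussian density with variance $\ell^2$. A position measurement in
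the state $\rho$ gives the outcome $y$ with density $\Tr(\phi(x-y)\rho\,\phi(x-y))$, and leaves the atom in
the state proportional to $\phi(x-y)\rho\,\phi(x-y)$.

\begin{cor}\label{fd}
Let $\beta>1$, and write the conclusion of Theorem \ref{mr} as $a_\e X_{t/\e}\to X^\infty_t$. Measure the
position at times $0<t_1/\e<\dots<t_n/\e$, the state evolving by \eqref{me} in between. The outcomes
$O^\e_1,\dots,O^\e_n$ satisfy $a_\e(O^\e_1,\dots,O^\e_n)\to(X^\infty_{t_1},\dots,X^\infty_{t_n})$.
\end{cor}

We take \eqref{me} as given, and treat neither higher dimensions nor other atomic transitions. The limits are
completely explicit when $\beta\leq1$. When $\beta>1$, one multiplicative constant is expressed through the
steady state, for which we have no formula.

\subsection{The kinetic equation}

View $s$ as a variable in $\{-1,1\}$. For a function $a(x,p,s)$, put
$\tau_\pm a=[a(x,p+1,s)\pm a(x,p-1,s)]/2$ and $\check a=a(x,p,-s)$. With $*$ the convolution in $p$, let
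\begin{align}\label{K}
\cK a=U_0\,s\sin2x\;\tau_-a+\frac{\Gamma_0}9\Big[&-6a+3s\cos2x\;\tau_+a+N_+*(5\tau_+a-4s\cos2x\;a)\\
&+N_0*(\tau_+\check a+s\cos2x\;\check a)\Big].\notag
\end{align}
The Wigner function $f_t(x,p,s)$ of the diagonal blocks of $\rho_t$ solves the kinetic equation
$\partial_tf+p\,\partial_xf=\cK^*f$, where $\cK^*$ is the formal adjoint of $\cK$. The collision kernel is signed,
it depends on $x$, and it changes the momentum by at most $2$. No power law appears in its coefficients.
Yet for $1<\beta<5$, if $n_t$ is the density of $X_t$, Theorem \ref{mr} shows that
$\e^{-1/\alpha}n_{t/\e}(\e^{-1/\alpha}x)$ converges weakly to the fundamental solution of the fractional
heat equation $\partial_tn=-\sigma_\beta^\alpha(-\Delta)^{\alpha/2}n$.

\subsection{Motivation and references}

The Sisyphus mechanism is described by Dalibard and Cohen-Tannoudji in \cite{dc}. By expanding \eqref{me} in the photon
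momentum and averaging over a period of the lattice, Castin, Dalibard and Cohen-Tannoudji \cite{cdc} obtained a
Fokker-Planck equation whose friction decays like $1/p$. Marksteiner, Ellinger and Zoller \cite{mez} predicted
on this basis that atoms in a shallow lattice perform L\'evy walks, and supported this by quantum
simulations. Barkai, Aghion and Kessler \cite{bak} described the three phases of the averaged model. Power tails in
momentum and anomalous spreading were observed in \cite{dbr} and \cite{sbad}; see \cite{adkb} for a review.
The values \eqref{bn} agree with those given by the formal averaging, as written by Holz, Dechant and Lutz \cite{hdl}.

\vip

The mathematical literature starts from a simplified form of the averaged equation, typically
\begin{equation}\label{toy}
\dd V_t=\dd W_t-\frac\beta2\frac{V_t}{1+V_t^2}\dd t,\qquad\dd X_t=V_t\dd t.
\end{equation}
Its scaling limits were found by Nasreddine and Puel \cite{np}, Cattiaux, Nasreddine and Puel \cite{cnp}, Lebeau and
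Puel \cite{lp} and, for all $\beta>0$, by Fournier and Tardif \cite{ft}, whose paper is our starting point. For $\nu=1$,
our formulas for $\sigma_\beta$ in terms of $c_\beta$ are theirs. Later works treat higher dimensions and more general
equilibria \cite{ft2,bm,de}, or boundaries \cite{be}. All these models are classical and have a prescribed heavy-tailed
equilibrium, as does the linear Boltzmann equation of \cite{mmm}. For translation-covariant Lindblad equations,
diffusive limits were proved by Clark, De Roeck and Maes \cite{cdm} and by Clark \cite{cl}. We know of no earlier
rigorous result on the large time behavior of \eqref{me}, even on the existence of a steady state.

\subsection{Goal and strategy}

Our goal is to decide whether the predictions made from \eqref{toy} hold for \eqref{me}. The averaging is only
reasonable when the kinetic energy is much larger than $U_0$ and $E_R$. When $\beta>1$, the atom spends almost all its
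time at bounded energies, so that \eqref{me} is not a perturbation of \eqref{toy}. Moreover, the scale functions, local
times and excursions used in \cite{ft,ft2} are not available. The proof has three ingredients.

\vip

First, to each function $f(p)$ we attach an explicit observable $f^\sharp$ on which the generator $\cL$ of \eqref{me}
acts as the Bessel operator
$$
\cB f=\frac\nu2\Big(f''-\frac\beta pf'\Big),
$$
up to a remainder $\cR f$ of lower order at infinity. This is the method of perturbed test functions \cite{psv}.

\vip

Second, $\cR f$ is not small at bounded momenta, and we average it with an ergodic theorem. We construct an invariant
weight $\mu$, which is infinite when $\beta\leq1$, and solve the Poisson equation for $\cL$ without any spectral gap. The
required compactness comes from the fact that the recoil has a density. This part is in the spirit of the recurrence theory
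of Fagnola and Rebolledo \cite{fr} and of Frigerio's work \cite{f}, but we prove what we need.

\vip

Third, we test the equation against $\Phi(\cdot/R)^\sharp$, where $(\cB+ikv)\Phi(v)=0$. This profile is also the basis of the
spectral approach of \cite{lp,bm}. Its expansion at $0$ contains the term $|v|^{\beta+1}$. When $1\leq\beta\leq5$, the remainder of this term is
the only one that survives, through the number $\kappa=\mu(\cR|p|^{\beta+1})$. An operator convexity argument shows that
$\kappa>0$. This gives both the tail in Theorem \ref{st} and the stable law.

\section{Observables and symbols}

We write $\jp=(1+p^2)^{1/2}$, $w=\jp^{-4}$, $\Pi_N={\bf1}_{\{|p|\leq N\}}$ and $A\circ B=(AB+BA)/2$. We denote by
$H^m$ the Sobolev spaces and put $H^\infty=\bigcap_mH^m$. We abbreviate $j=(q,u)$ and
$\int\dd j=\Gamma_0\sum_q\int N_q(u)\dd u$. Finally, we fix an even smooth function $\chi:\rr\to[0,1]$, equal to $1$ on $[-1,1]$
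and to $0$ outside $[-2,2]$, and set $\eta=1-\chi$.

\subsection{Observables}

Let $\cA_0$ be the von Neumann algebra of bounded operators that commute with $s$ and with the translation $e^{i\pi p}$.
For $m\in\rr$, let $\cA_m$ be the space of forms $A=\jp^{m/2}B\jp^{m/2}$ on $H^{m/2}$, with $B\in\cA_0$, normed
by $\|A\|_m=\|B\|$. An {\it observable} is an element of some $\cA_m$, and it is {\it constant} if it is a multiple of the
identity. The dual generator of \eqref{me} acts on observables, in the sense of forms, by
$$
\cL A=G^*A+AG+\cJ A,\qquad\cJ A=\int L_j^*AL_j\,\dd j,\qquad G=-iH-\frac{\Gamma_0}6(2-s\cos2x).
$$
On observables, $\cL$ commutes with the reflection $(x,p)\mapsto(-x,-p)$. The words {\it even} and {\it odd} refer to this reflection.

\vip

Apart from $p^2/2$, all the coefficients of \eqref{me} are bounded on every $H^m$. By Dyson's expansion, \eqref{me} is well-posed,
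and its dual semigroup $P_t$ is normal, unital, completely positive and preserves $\cA_0$. Call a state $\rho$ {\it smooth} if
$\jp^m\rho\jp^m$ is trace class for all $m$. The same expansion shows that if $\rho_0$ is smooth, then $\rho_t$ is smooth and is a $C^1$
function of $t$ in these weighted norms. For such $\rho_0$ and for $|\xi|\leq1$, we define
$$
E^\xi_t(A)=\Tr\big(\rho_te^{i\xi x/2}Ae^{i\xi x/2}\big),\qquad I^\xi_T(A)=\int_0^TE^\xi_t(A)\dd t.
$$
We omit the superscript when $\xi=0$, and we put $M_m(t)=E_t(\jp^m)$ and $Z_T=I_T(w)\leq T$.
Since $e^{i\xi x/2}$ commutes with the potential and with the $L_j$, and shifts $p$ by $\xi/2$,
\begin{equation}\label{dyn}
E^\xi_T(A)-E^\xi_0(A)=I^\xi_T(\cL A+i\xi\,p\circ A).
\end{equation}
By the Cauchy-Schwarz inequality, for $A\in\cA_m$ and for a function $f$ of $p$ alone,
\begin{equation}\label{cs}
|E^\xi_t(A)|\leq C_m\|A\|_mM_m(t),\qquad|E^\xi_t(f)|\leq\max_\pm\E[|f(V_t\pm\xi/2)|].
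\end{equation}

Let $\cD=\{A\in\cA_0:\cL A\in\cA_0\}$, which is the set of $A\in\cA_0$ for which $[p^2,A]$ is bounded. It is an algebra. For
$\lambda>0$, the map $\lambda-\cL:\cD\to\cA_0$ has the positive inverse $\int_0^\infty e^{-\lambda t}P_t\dd t$. An element
$A$ of $\cD$ is bounded on $H^2$ and, by duality and interpolation, on $H^m$ for $|m|\leq2$. Hence
\begin{equation}\label{dom}
\|w\circ A\|_{-4}+\|p\circ A\|_1\leq C(\|A\|_0+\|\cL A\|_0)\quad\hbox{and}\quad AwA\in\cA_{-4}.
\end{equation}

The norm of $e^{tG}$ is at most $Ce^{-\Gamma_0t/6}$ on $L^2$, and therefore on the domain $H^2$ of $G$. The same holds
on $H^{-2}$, by duality from $G^*$. Thus
$$
\cU_\lambda A=\int_0^\infty e^{-\lambda t}e^{tG^*}Ae^{tG}\dd t
$$
is bounded on $\cA_{-4}$, $\cA_0$ and $\cA_4$, uniformly in $\lambda\geq0$. It is the inverse of $\lambda-\cL+\cJ:\cD\to\cA_0$.

\vip

We say that $A_n\to0$ {\it locally} if $\|\Pi_NA_n\Pi_N\|\to0$ for all $N$.

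\begin{lem}\label{cp}
(a) If $A_n$ is bounded in $\cA_m$ and tends to $0$ locally, then $\|A_n\|_{m'}\to0$ for all $m'>m$.

\vip
(b) If $A_n\to0$ weakly$^*$ in $\cA_0$ and $\theta\in L^1(\rr)$, then $\int e^{iux}A_ne^{-iux}\theta(u)\dd u$ and $\cJ A_n$
tend to $0$ locally.
\end{lem}

\begin{proof}
Point (a) follows from $\|A-\Pi_NA\Pi_N\|_{m'}\leq2N^{(m-m')/2}\|A\|_m$. For (b), commutation with $e^{i\pi p}$ means that
$\widehat{A_n\psi}(p)=\sum_{l\in2\mathbb{Z}}a_{n,l}(p)\hat\psi(p-l)$, where $\|a_{n,l}\|_\infty\leq\|A_n\|$. For each $l$,
$a_{n,l}\to0$ weakly$^*$ in $L^\infty$. The averaged operator has the coefficients $a_{n,l}*\theta$. These are equicontinuous and
tend to $0$ pointwise, hence locally uniformly. Only finitely many $l$ contribute after compression by $\Pi_N$, whence the first
claim. The second follows because $B_q$ shifts the momentum by $\pm1$.
\end{proof}

\subsection{Symbols}

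A {\it symbol} is a finite sum $a=\sum_{l\in2\mathbb{Z}}e^{ilx}a_l(p,s)$. We identify it with its Weyl quantization
$\sum_le^{ilx/2}a_l(p,s)e^{ilx/2}$. Real symbols are self-adjoint, $p\circ a$ has the symbol $pa$, and
$\|a\|_m\leq C\sup\jp^{-m}|a|$, where $C$ depends only on $m$ and on the degree of $a$ in $x$. We write $a\in\cS^m$ if
$\partial_p^na=O(\jp^{m-n})$ for all $n\geq0$.

\vip

The operators $\sin x\,a\sin x$, $\cos x\,a\cos x$, $(\cos2x)\circ a$ and $i[\cos2x,a]$ have the respective symbols
$\frac12(\tau_+a-a\cos2x)$, $\frac12(\tau_+a+a\cos2x)$, $\cos2x\,\tau_+a$ and $2\sin2x\,\tau_-a$. Moreover,
$e^{iux}ae^{-iux}$ has the symbol $a(x,p-u,s)$. Collecting terms gives
$$
\cL a=p\,\partial_xa+\cK a,
$$
with $\cK$ as in \eqref{K}. If one ignores the shifts in $p$, then $\cK$ becomes
$$
\cK_0a=\frac{\Gamma_0}9(1+s\cos2x)(\check a-a),
$$
so that $\cK-\cK_0$ maps $\cS^m$ into $\cS^{m-1}$.

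\vip

A self-adjoint $A\in\cS^m+\cD$ maps $H^\infty$ into $H^2$. Since $G+G^*=-\int L_j^*L_j\dd j$, we have, as forms on $H^\infty$,
\begin{equation}\label{cdc}
\cL(A^2)=2A\circ\cL A+\cC(A),\quad\hbox{where}\quad\cC(A)=\int[A,L_j]^*[A,L_j]\,\dd j\geq0.
\end{equation}

\subsection{Correctors}

Put
$$
b_0=\frac{U_0}2s\cos2x,\qquad b_1=-\frac{2\Gamma_0}{45}s\sin2x,\qquad b_2=\frac{\Gamma_0U_0}{72}(4s\sin2x+\sin4x).
$$
For a function $f(p)$ of class $C^3$ on $\{|p|\geq1\}$, we define
$$
f^\sharp=f(0)+\eta\Big[f-f(0)+b_0\frac{f'}p+b_1\frac{f''}p+b_2\frac{f'}{p^2}\Big],\qquad\cR f=\cL f^\sharp-\eta\,\cB f.
$$
The map $\cR$ is linear, vanishes on constants and preserves parity.

\begin{lem}\label{cor}
(a) Let $\gamma\in\rr$. If $|f(\pm1)-f(0)|\leq K$ and $|f^{(n)}(p)|\leq K|p|^{\gamma-n}$ for $|p|\geq1$ and $n=1,2,3$, then
$\|\cR f\|_{\gamma-3}\leq C_\gamma K$. If $f^{(n)}=O(|p|^{\gamma-n})$ on $\{|p|\geq 1\}$ for all $n\geq1$, then $\cR f\in\cS^{\gamma-3}$.

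\vip
(b) The odd symbol $\cR p^3\in\cS^0$ has zero mean in $x$ for $|p|\geq4$.
\end{lem}

\begin{proof}
Only the region $|p|\geq4$ needs attention. The densities $N_+$ and $N_0$ are even, with second moments $2/5$ and $1/5$.
By Taylor's formula, up to errors $O(K|p|^{\gamma-3})$,
\begin{gather*}
\cK f\simeq U_0\,s\sin2x\,f'+\frac{\Gamma_0}{90}(41+8s\cos2x)f'',\qquad\cK\Big(b_1\frac{f''}p+b_2\frac{f'}{p^2}\Big)\simeq0,\\
\cK\Big(b_0\frac{f'}p\Big)\simeq(\cK_0b_0)\frac{f'}p=-\frac{\Gamma_0U_0}{18}(1+2s\cos2x+\cos4x)\frac{f'}p.
\end{gather*}
Adding $p\,\partial_xf^\sharp=b_0'f'+b_1'f''+b_2'f'/p$ cancels every term that depends on $x$. There remains
$\frac{41\Gamma_0}{90}f''-\frac{\Gamma_0U_0}{18}f'/p$, which is $\cB f$ by \eqref{bn}. The Taylor remainders can be differentiated
in $p$, and (a) follows.

When $f=p^3$, the symbol $f^\sharp$ agrees with a polynomial in $p$ on $\{|p|\geq2\}$. Hence $\cR f$ does so on $\{|p|\geq4\}$. This
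polynomial is bounded, so it does not depend on $p$. Being an odd symbol, it is then odd in $x$.
\end{proof}

\begin{lem}\label{par}
Let $r\in\cS^m$ with $m<\beta-1$, and let $m'>\max(m+2,0)$. There is $g\in\cS^{m'}$ such that $\cL g-r\in\cS^{-4}$.
If $m=0$ and $r$ has zero mean in $x$ for large $|p|$, this holds for every $m'>1$.
\end{lem}

\begin{proof}
It is enough to obtain $\cL g-r\in\cS^{m-1}$ and to iterate. By linearity, there are three cases.

If $r$ has zero mean in $x$, take $g=\eta p^{-1}\partial_x^{-1}r\in\cS^{m-1}$, where $\partial_x^{-1}r$ is the primitive with zero mean.

If $r=s\,r_1(p)$, take $g=-9r/(2\Gamma_0)\in\cS^m$. Then $\cK_0g=r+r_1\cos2x$, and the first case removes the last term.

If $r=r(p)$, define $f$ by $f(0)=f(\pm1)=0$ and
$f'(p)=-\frac2\nu|p|^\beta\int_p^{\sg(p)\infty}|y|^{-\beta}r(y)\dd y$ for $|p|\geq1$. Then $\cB f=r$ there, and
$f^{(n)}=O(|p|^{m+2-n})$ for $n\geq1$. By Lemma \ref{cor}, $g=f^\sharp\in\cS^{m'}$ is suitable.

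For the last assertion, the first case leaves a remainder in $\cS^{-1}$, to which the first assertion applies.
\end{proof}

\section{Proofs}

Subsections \ref{s1} and \ref{s2} contain the moment estimates and the ergodic theory, which are valid for all $\beta>0$. They
suffice for the case $\beta>5$, treated in Subsection \ref{s3}. In Subsection \ref{s4} we evaluate slowly varying test
functions and prove Theorem \ref{st}. The cases $\beta<1$ and $1\leq\beta\leq5$ of Theorem \ref{mr} occupy Subsections \ref{s5}
and \ref{s6}. Corollary \ref{fd} comes last.

\subsection{Preliminaries}\label{s1}

Smooth states are dense in trace norm. The trace distance between two solutions does not increase, and it controls the total
variation distance between the corresponding laws of $X_t$, or of $V_t$. As our limits do not depend on $\rho_0$, we may
assume that $\rho_0$ is smooth when proving the two theorems. Constants in estimates may depend on $\rho_0$.

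\begin{lem}\label{ly}
(a) $M_2(T)\leq C(1+T)$.

\vip
(b) If $0<\gamma<\beta+1$ and $m<\beta-1$, then $M_\gamma(T)+\int_0^TM_m(t)\dd t\leq C(1+Z_T)$.

\vip
(c) As $T\to\infty$, $Z_T\to\infty$ and $M_\gamma(T)=o(Z_T)$ for all $\gamma<\beta+1$.
\end{lem}

\begin{proof}
For any $\gamma\in\rr$, we have $(\jp^\gamma)^\sharp-\jp^\gamma\in\cS^{\gamma-2}$ and, by Lemma \ref{cor},
\begin{equation}\label{lya}
\cL(\jp^\gamma)^\sharp-\frac\nu2\gamma(\gamma-1-\beta)\jp^{\gamma-2}\in\cS^{\gamma-3}.
\end{equation}
With $\gamma=2$, \eqref{dyn} gives (a). If $0<\gamma<\beta+1$, we get $\cL(\jp^\gamma)^\sharp\leq Cw-c\jp^{\gamma-2}$ and
$(\jp^\gamma)^\sharp\geq\jp^\gamma/2-C$ with $c>0$, and \eqref{dyn} gives (b). If $Z_T$ were bounded, then so would be $M_1$.
Then $E_t(w)\geq M_1(t)^{-4}$ would be bounded away from $0$, a contradiction. Finally,
$M_\gamma\leq M_{\gamma'}^{\gamma/\gamma'}$ for $0<\gamma<\gamma'<\beta+1$.
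\end{proof}

\subsection{The invariant weight and the Poisson equation}\label{s2}

\begin{prop}\label{erg}
(a) For $f\in\cA_{-4}$, the limit $\mu(f)=\lim_{T\to\infty}I_T(f)/Z_T$ exists, does not depend on $\rho_0$ and vanishes if $f$ is odd.
The functional $B\mapsto\mu(\jp^{-2}B\jp^{-2})$ is normal on $\cA_0$.

\vip
(b) If $f\in\cA_0$, $f\geq0$ and $I_T(f)=o(Z_T)$, then $f=0$.

\vip
(c) A self-adjoint $A\in\cD$ with $\cC(A)=0$ is constant. So is a self-adjoint $A\in\cA_0$ with $P_tA\geq A$ for all $t$.

\vip
(d) For every $f\in\cA_{-4}$, there is $g\in\cD$ such that $\cL g=f-\mu(f)w$.
\end{prop}

\begin{proof}
We repeatedly use that $I_T(\cL A)$ is bounded when $A\in\cD$.

\vip
{\it Step 1: a normal invariant weight.} By Lemma \ref{ly}, $I_T/Z_T$ has a weak$^*$ cluster point $\mu$ in the dual of $\cA_{-3}$ as
$T\to\infty$. It is positive and $\mu(w)=1$. For $f\in\cA_{-4}$, we have $\cU_0f\in\cD\cap\cA_{-4}$ and $\cL\cU_0f=\cJ\cU_0f-f$. Hence
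\begin{equation}\label{inv}
\mu(f)=\mu(\cJ\cU_0f).
\end{equation}
Suppose that $B_n\to0$ weakly$^*$ in $\cA_0$, and let $f_n=\jp^{-2}B_n\jp^{-2}$. Then $\cU_0f_n$ is bounded in $\cA_{-4}$ and tends to $0$
weakly$^*$ in $\cA_0$. By Lemma \ref{cp}, $\|\cJ\cU_0f_n\|_{-3}\to0$, so that $\mu(f_n)\to0$. As $\cA_0$ has a separable predual, the
functional in (a) is normal. Consequently there are $\psi_i\in H^{-2}$, not all zero, such that
$\mu(f)=\sum_i\langle\psi_i,f\psi_i\rangle$ on $\cA_{-4}$.

\vip
{\it Step 2: the set $\cN=\{f\in\cA_{-4}:f\geq0,\ \mu(f)=0\}$ is reduced to $0$.} Let $\cV$ be the set of $\psi\in H^{-2}$ such that
$\langle\psi,f\psi\rangle=0$ for all $f\in\cN$. It is a closed subspace containing the $\psi_i$, and it splits as $\cV_+\oplus\cV_-$
according to the value of $s$. By \eqref{inv}, $\cJ\cU_0\cN\subset\cN$. Since
$$
\langle\psi,(\cJ\cU_0f)\psi\rangle=\int\!\!\int_0^\infty\langle e^{tG}L_j\psi,fe^{tG}L_j\psi\rangle\,\dd t\,\dd j
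$$
and the integrand is continuous, $e^{tG}L_j\cV\subset\cV$ for all $t\geq0$ and all $j$.

On each component, $e^{i(\pm1-u)x}$ is a linear combination of $L_{+,u}$ and $L_{-,u}$. Thus $\cV_\pm$ is invariant under $e^{tG}$ for
$t\geq0$, and under $e^{ivx}$ for $|v|\leq2$, hence for all $v\in\rr$. Since $G+ip^2/2$ is a diagonal trigonometric polynomial, Dyson's expansion shows
that $\cV_\pm$ is invariant under $e^{-itp^2/2}$. Conjugating by $e^{ivx}$, it is invariant under $e^{-itvp}e^{-itp^2/2}$. Letting $t\to0$ with
$tv$ fixed, it is invariant under translations.

If $\varphi\in H^2$ annihilates $\cV_\pm$ and $\psi\in\cV_\pm$, it follows that $\overline{\hat\varphi(p)}\hat\psi(p-v)=0$ for a.e. $(p,v)$.
So $\cV_\pm$ is either $\{0\}$ or the whole component. One of the two is nonzero, and $B_0$ then shows that the other one is too. Hence
$\cV=H^{-2}$ and $\cN=\{0\}$.

\vip
{\it Step 3: proof of (b).} Let $f_1=(1-\cL)^{-1}f\in\cD$. Then $f_1\geq0$ and $I_T(f_1)=I_T(f)+O(1)=o(Z_T)$. By \eqref{dom},
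$f_1wf_1\in\cA_{-4}$, and $0\leq f_1wf_1\leq\|f_1\|f_1$. Thus $f_1wf_1\in\cN$, whence $f_1=0$ and $f=0$.

\vip
{\it Step 4: proof of (c).} If $\cC(A)=0$, then $A$ commutes with every $L_j$ and, as in Step 2, with every $e^{ivx}$. So $A$ is a
multiplication operator. The operators $e^{-ivx}[p^2,A]e^{ivx}=[p^2,A]+2v[p,A]$ are bounded uniformly in $v$, so that $[p,A]=0$. Thus $A$ is a
diagonal matrix independent of $x$. As it commutes with $B_0$, it is constant.

If $P_tA\geq A$, then $A_1=(1-\cL)^{-1}A$ satisfies $\cL A_1=A_1-A\geq0$. By (b), $A_1=A$, so that $A\in\cD$ and $\cL A=0$. By
\eqref{cdc}, $\cC(A)=\cL(A^2)$, which vanishes by (b) again.

\vip
{\it Step 5: proof of (d) and (a).} We may assume that $f$ is self-adjoint. For $\lambda>0$, choose $d_\lambda\in\rr$ such that
$g_\lambda=(\lambda-\cL)^{-1}(d_\lambda w-f)$ satisfies $\Tr(\rho_0g_\lambda)=0$. By positivity, $|d_\lambda|\leq\|f\|_{-4}$. We claim
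that $\|g_\lambda\|_0$ stays bounded as $\lambda\to0$.

Otherwise, there are $\lambda_n\to0$ such that $h_n=g_{\lambda_n}/\|g_{\lambda_n}\|_0$ has a weak$^*$ limit $h$, while
$e_n=(\lambda_n-\cL)h_n$ tends to $0$ in $\cA_{-4}$. Then $\cL h=0$ and $\Tr(\rho_0h)=0$, so $h=0$ by (c). Since
$h_n=\cU_{\lambda_n}(\cJ h_n+e_n)$, Lemma \ref{cp} gives $\|h_n\|_4\to0$. Thus $w\circ h_n\to0$ locally. This sequence is bounded in $\cA_{-4}$ by
\eqref{dom}, so it tends to $0$ in $\cA_{-3}$. Writing $\cL'A=\cL A-w\circ A$, we have shown that
$$
\delta_n=\|(\lambda_n-\cL')h_n\|_{-3}\longrightarrow0.
$$
The generator $\cL'$ is obtained by replacing $G$ with $G-w/2$, so its resolvent is positive. Let $A=K-(\jp^{-1})^\sharp\in\cD$.
By \eqref{lya} and \eqref{dom}, $-\cL'A\geq c\jp^{-3}+(K-C)w$, where $c>0$ and $C$ do not depend on $K$. For $K$ large, $A\geq0$ and
$(\lambda_n-\cL')A\geq c\jp^{-3}$. Therefore $\pm h_n\leq\delta_nA/c$, which contradicts $\|h_n\|_0=1$.

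A weak$^*$ limit point $(g,d)$ of $(g_\lambda,d_\lambda)$ now solves $\cL g=f-dw$. Hence $I_T(f)=dZ_T+O(1)$ for every smooth initial state,
which proves that the limit in (a) exists and equals $d$. Reflecting the equation shows that $f$ and its reflection have the same limit.
\end{proof}

We deduce a ratio ergodic theorem that tolerates the factor $e^{i\xi x}$.

\begin{lem}\label{rat}
Let $A\in\cA_m$ with $m<\beta-1$.

\vip
(a) The limit $\mu(A)=\lim I_T(A)/Z_T$ exists, does not depend on $\rho_0$ and vanishes if $A$ is odd. For every $\delta>0$ there is $C$ such
that, for all $T\geq0$ and $|\xi|\leq1$,
$$
|I^\xi_T(A)-\mu(A)I^\xi_T(w)|\leq\delta Z_T+C+C|\xi|\int_0^TM_1(t)\dd t.
$$

(b) If $r$ and $m'$ are as in either assertion of Lemma \ref{par}, and $m'<\beta+1$, then there is $g\in\cS^{m'}+\cD$ such that
$\cL g=r-\mu(r)w$. If $r$ is real, $g$ can be chosen self-adjoint.
\end{lem}

\begin{proof}
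If $A\in\cA_{-4}$, the inequality holds with $\delta=0$: apply \eqref{dyn} to the solution given by Proposition \ref{erg}-(d), and use \eqref{dom}
and \eqref{cs}. In general, fix $m_1$ with $\max(m,-4)<m_1<\beta-1$. By \eqref{cs} and Lemma \ref{ly},
$|I_T^\xi(B)|\leq C\|B\|_{m_1}(1+Z_T)$ for all $B\in\cA_{m_1}$. In particular $|\mu(B)|\leq C\|B\|_{m_1}$ on $\cA_{-4}$. Since
$\Pi_NA\Pi_N\in\cA_{-4}$ tends to $A$ in $\cA_{m_1}$, (a) follows, with $\mu(A)=\lim_N\mu(\Pi_NA\Pi_N)$.

Lemma \ref{par} and Proposition \ref{erg}-(d) give $g\in\cS^{m'}+\cD$ and a number $d$ with $\cL g=r-dw$. Then
$I_T(r)-dZ_T=O(M_{m'}(T))=o(Z_T)$, so $d=\mu(r)$. If $r$ is real, take the self-adjoint part of $g$.
\end{proof}

Since $\cR|p|^{\beta+1}\in\cS^{\beta-2}$, we may define
$$
\kappa=\mu(\cR|p|^{\beta+1})\qquad\hbox{and}\qquad c_*=\frac\kappa{\nu(\beta+1)}.
$$

\begin{lem}\label{kap}
We have $\kappa>0$, and $C^{-1}(1+Z_T)\leq M_{\beta+1}(T)\leq C(1+Z_T)$.
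\end{lem}

\begin{proof}
Choose a self-adjoint $g\in\cS^{\beta+1/2}+\cD$ with $\cL g=\cR|p|^{\beta+1}-\kappa w$, and let $h=(|p|^{\beta+1})^\sharp-g+K$.
For $K$ large, $\jp^{\beta+1}/2\leq h\leq C\jp^{\beta+1}$. As $\cB|p|^{\beta+1}=0$, we have $\cL h=\kappa w$, whence
$E_T(h)=E_0(h)+\kappa Z_T$. Thus $\kappa\geq0$, and it remains to exclude that $\kappa=0$.

In that case we argue as for Choi's inequality \cite{ch}. Write $P_tA=\sum_iK_i^*AK_i$ in Kraus form, with $\sum_iK_i^*K_i=1$. For
$\varphi\in H^\infty$, the identity $E_t(h)=E_0(h)$ for the pure state $\varphi$ reads
$\sum_i\langle K_i\varphi,hK_i\varphi\rangle=\langle\varphi,h\varphi\rangle$. The inverse $h^{-1}$ belongs to $\cA_{-\beta-1}$, and for $\psi\in L^2$,
$$
\sum_i\langle K_i\psi,h^{-1}K_i\psi\rangle\geq\sum_i\Big(2{\rm Re}\langle K_i\psi,K_i\varphi\rangle-\langle K_i\varphi,hK_i\varphi\rangle\Big)
=2{\rm Re}\langle\psi,\varphi\rangle-\langle\varphi,h\varphi\rangle.
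$$
Taking the supremum over $\varphi$ gives $P_t(h^{-1})\geq h^{-1}$. By Proposition \ref{erg}-(c), $h^{-1}$ is constant. This is impossible for a
nonzero element of $\cA_{-\beta-1}$.
\end{proof}

When $\beta>1$, Lemma \ref{rat} applies to $A=1$. We then put
$$
\bar\mu=\mu/\mu(1)\quad\hbox{and}\quad c_\beta=c_*/\mu(1),\quad\hbox{and we note that}\quad Z_T\sim T/\mu(1).
$$

In the proof of Theorem \ref{mr}, $a_\e$ denotes the factor in front of $X_{t/\e}$. We fix $k\in\rr$ and $t>0$, and set
\begin{equation}\label{not}
T=t/\e,\qquad R=a_\e^{-1/3},\qquad\xi=kR^{-3},\qquad y_\e(t)=E^\xi_T(1)=\E[e^{ika_\e X_{t/\e}}].
\end{equation}
For $\beta\geq1$, we will find a number $\vartheta=\vartheta(k)$ such that, for each $t>0$,
\begin{equation}\label{goal}
y_\e(t)=1-\vartheta\int_0^ty_\e(r)\dd r+o(1)\quad\hbox{as }\e\to0.
\end{equation}
As $|y_\e|\leq1$, the error is locally bounded in $t$, uniformly in $\e$. Variation of constants and dominated convergence then give
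$y_\e(t)\to e^{-\vartheta t}$, and L\'evy's continuity theorem concludes.

\subsection{The normal diffusion regime}\label{s3}

\begin{proof}[Proof of Theorem \ref{mr}-(a)]
Let $d=3\nu(\beta-2)/2$, so that $\cB p^3=-dp$. By Lemmas \ref{cor}-(b) and \ref{rat}, there is a self-adjoint $g_0\in\cS^2+\cD$
with $\cL g_0=\cR p^3+d\chi p$, the right-hand side being odd. Then $g=((p^3)^\sharp-g_0)/d\in\cS^3+\cD$ solves $\cL g=-p$. By \eqref{dyn},
$$
E^\xi_T(1+i\xi g)-E^\xi_0(1+i\xi g)=-\xi^2I^\xi_T(p\circ g).
$$
Since $\beta>5$, Lemma \ref{ly} gives $M_3(T)^2\leq M_6(T)=o(T)$, so the left-hand side is $y_\e(t)-1+o(1)$. Moreover $p\circ g\in\cA_4$ and
$\int_0^TM_1=O(T)$. Lemma \ref{rat}, applied to $p\circ g$ and to $1$, yields \eqref{goal} with $\vartheta=k^2\sigma_\beta^2/2$, where
$\sigma_\beta^2=2\bar\mu(p\circ g)$.

It remains to see that this number is positive. By \eqref{cdc}, and since $E_T(g^2)\leq CM_6(T)=o(T)$, we have
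$2\mu(p\circ g)=\lim I_T(\cC(g))/Z_T$. Now
$$
\cC(g)\geq f_N=\int[g,L_j]^*\,\Pi_N\,[g,L_j]\,\dd j.
$$
Here $f_N\in\cA_{-4}$, because symbols and jump operators shift $p$ by bounded amounts and elements of $\cD$ are bounded on $H^{-2}$. If $\mu(p\circ g)=0$,
then every $f_N$ vanishes by Proposition \ref{erg}-(b). So $g$ commutes with all the $L_j$, hence with all the $e^{ivx}$. But
$\langle e^{ivx}\psi,ge^{ivx}\psi\rangle\sim v^3/d$ as $v\to\infty$ for a unit vector $\psi\in H^\infty$, a contradiction.
\end{proof}

\subsection{Slowly varying test functions and the steady state}\label{s4}

For a function $\Phi(v)$, we write $\Phi_R(p)=\Phi(p/R)$. In the next lemma, $R$ and $T$ are independent parameters.

\begin{lem}\label{ml}
Let $\gamma<\beta+2$. Let $\Phi=\Phi(0)+Q+\Theta$ be bounded and continuous, where $Q$ and $\Theta$ vanish at $0$, are $C^3$ on $\rr\setminus\{0\}$ and
have derivatives of at most polynomial growth at infinity. Assume that for $v\neq0$ and $0\leq n\leq3$,
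$$
|\Phi'(v)|+|v\Phi''(v)|\leq C\min(1,|v|^{\gamma-4}),\qquad|\Theta^{(n)}(v)|\leq C|v|^{\gamma-n}\log(2+|v|).
$$
Then, with $\xi=kR^{-3}$, as $R\to\infty$, uniformly in $T\geq0$ and in bounded $k$,
\begin{align*}
E^\xi_T(\Phi_R)=\;&\Phi(0)+R^{-2}I^\xi_T\big(\eta\,[(\cB+ikv)\Phi]_R\big)+I^\xi_T\big(\cR Q_R+i\xi\Phi(0)\chi p\big)\\
&+O(R^{-\gamma}(1+Z_T))+o(1).
\end{align*}
\end{lem}

\begin{proof}
We apply \eqref{dyn} to $\Phi_R^\sharp$. The first bound and the continuity of $\Phi$ give $\|\Phi_R^\sharp-\Phi_R\|_0\to0$, and
$E^\xi_0(\Phi_R)\to\Phi(0)$. By definition of $\cR$,
\begin{align*}
(\cL+i\xi p)\Phi_R^\sharp=\;&R^{-2}\eta\,[(\cB+ikv)\Phi]_R+\cR Q_R+i\xi\Phi(0)\chi p\\
&+\cR\Theta_R+i\xi\eta\,(b_0\Phi_R'+b_1\Phi_R''+b_2\Phi_R'/p).
\end{align*}
The last term is $O(R^{-\gamma}\jp^{\gamma-4})$. By Lemma \ref{cor}, $\|\cR\Theta_R\|_{\gamma+\delta-3}\leq CR^{-\gamma}$ for every $\delta>0$.
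Choose $\delta$ with $\gamma+\delta-3<\beta-1$, and use \eqref{cs} and Lemma \ref{ly}-(b).
\end{proof}

For an even $\varphi\in C^\infty_c(\rr)$, let $F^\varphi$ be the even function such that
$$
F^\varphi(0)=0,\qquad(F^\varphi)'(v)=\frac2\nu v^\beta\int_v^\infty\varphi(y)y^{-\beta}\dd y\quad\hbox{for }v>0.
$$
It solves $\cB F^\varphi=-\varphi$ and is constant near infinity. If $\varphi$ vanishes near $0$, then $F^\varphi(v)=C_\varphi|v|^{\beta+1}$ near $0$,
with $C_\varphi=\int_\rr\varphi(v)|v|^{-\beta}\dd v/(\nu(\beta+1))$. In that case Lemma \ref{ml}, with $k=0$, $Q=C_\varphi|v|^{\beta+1}$ and
$\gamma=\beta+3/2$, reads
\begin{equation}\label{flux}
E_T(F^\varphi_R)=-R^{-2}I_T(\varphi_R)+C_\varphi R^{-\beta-1}I_T(\cR|p|^{\beta+1})+O(R^{-\beta-3/2}(1+Z_T))+o(1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{st}]
On functions of $p$, $\mu$ defines an even Radon measure. Divide \eqref{flux} by $Z_T$, let $T\to\infty$ and then $R\to\infty$. This gives
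$R^{\beta-1}\mu(\varphi_R)\to c_*\int_\rr\varphi(v)|v|^{-\beta}\dd v$, and therefore
$$
\mu([R,2R))\sim c_*\int_R^{2R}v^{-\beta}\dd v.
$$
If $\beta\leq1$, the measure $\mu$ is infinite. Since $T\geq I_T(\chi_N)\sim\mu(\chi_N)Z_T$ for all $N$, we get $Z_T=o(T)$, which implies (b).

Assume now that $\beta>1$. The state $\bar\mu$ is normal on $\cA_0$, being the norm limit of $A\mapsto\bar\mu(\Pi_NA\Pi_N)$. It is faithful by
Proposition \ref{erg}-(b), and it vanishes on $\cL\cD$. Its restriction $\mu_\beta$ to functions of $p$ is a probability measure, whose tail
is obtained by summing over dyadic intervals.

Let $A=\varphi(p)$ with $\varphi\in C_c^\infty(\rr)$ real, and let $A_t=P_tA$. As $\cL A$ and $\cL^2A$ are bounded, $t\mapsto A_t$ is $C^1$ in norm,
with bounded derivative $\cL A_t=P_t\cL A$. We have $\bar\mu(A_t)=\bar\mu(A)$ and, by \eqref{cdc},
$\frac{\dd}{\dd t}\bar\mu(A_t^2)=-\bar\mu(\cC(A_t))$. So $\bar\mu(\cC(A_t))$ is integrable and Lipschitz in $t$, and it tends to $0$.

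Let $B$ be a weak$^*$ limit point of $A_t$ as $t\to\infty$. Then $B\in\cD$. Writing $\bar\mu$ as a sum of vector functionals, weak lower semicontinuity
of the norm and Fatou's lemma give $\bar\mu(\cC(B))=0$. Hence $\cC(B)=0$, and $B$ is the constant $\bar\mu(A)$ by Proposition \ref{erg}-(c). Thus
$\E[\varphi(V_t)]=\Tr(\rho_0A_t)\to\mu_\beta(\varphi)$.
\end{proof}

\subsection{The integrated Bessel regime}\label{s5}

\begin{proof}[Proof of Theorem \ref{mr}-(e)]
In \eqref{not}, we now have $R=\e^{-1/2}$ and $T=tR^2$. By Lemmas \ref{ly}-(a) and \ref{kap},
\begin{equation}\label{eb}
Z_T\leq CM_2(T)^{(1+\beta)/2}=O(R^{1+\beta})\quad\hbox{and}\quad|\xi|\int_0^TM_1=O(1).
\end{equation}
Put $\bar Y_t=Y_{\nu t}$. Fix $\varphi\in C_c^\infty(\rr\setminus\{0\})$ and $\lambda>0$, and let
$$
\Phi(v)=\E_v\Big[\int_0^\infty\exp\Big(-\lambda t+ik\int_0^t\bar Y_r\dd r\Big)\varphi(\bar Y_t)\dd t\Big].
$$
By the Feynman-Kac formula for one-dimensional diffusions \cite{im}, $\Phi$ is bounded and continuous, it solves
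$(\cB+ikv)\Phi=\lambda\Phi-\varphi$ on $\rr\setminus\{0\}$, and $|v|^{-\beta}\Phi'(v)$ extends continuously through $0$. If $\tau$ is the hitting time
of the support of $\varphi$, then $|\Phi(v)|\leq C\E_v[e^{-\lambda\tau}]$. This decays exponentially, because the drift is bounded near infinity.
By the equation and interpolation, so do the derivatives of $\Phi$.

Integrating the equation from $0$, we find $\Phi=\Phi(0)+b\,\sg(v)|v|^{1+\beta}+\Theta$ for some $b\in\mathbb{C}$, where
$$
\Theta'(v)=\frac2\nu|v|^\beta\int_0^v|y|^{-\beta}(\lambda-iky)\Phi(y)\dd y\quad\hbox{near }0.
$$
So Lemma \ref{ml} applies with $\gamma=2$ and $Q=b\,\sg(v)|v|^{1+\beta}$. The symbol $\cR(\sg(p)|p|^{1+\beta})\in\cS^{\beta-2}$ is odd, so that
$I^\xi_T(\cR Q_R)\to0$ by Lemma \ref{rat} and \eqref{eb}. Since $R^{-2}Z_T\to0$, the term $i\xi\Phi(0)\chi p$ and the factor $\eta$ can be removed. With
$u_\e(t)=E^\xi_{t/\e}(\Phi_R)$ and $z_\e(t)=E^\xi_{t/\e}(\varphi_R)$, we obtain
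$$
u_\e(t)=\Phi(0)+\int_0^t(\lambda u_\e(r)-z_\e(r))\dd r+o(1)
$$
for each $t$. The error is at most $C(1+t)$, because $u_\e$ and $z_\e$ are bounded. When we take Laplace transforms at $\lambda$, the terms
containing $u_\e$ cancel, and $\int_0^\infty e^{-\lambda t}z_\e(t)\dd t\to\Phi(0)$.

Lemma \ref{ml}, applied to $\varphi$ with $Q=0$, shows that $z_\e$ differs by $o(1)$ from a family of uniformly Lipschitz functions. By
Ascoli's theorem and uniqueness of Laplace transforms,
$$
E^\xi_{t/\e}(\varphi_R)\longrightarrow\E\Big[\exp\Big(ik\int_0^t\bar Y_r\dd r\Big)\varphi(\bar Y_t)\Big]\quad\hbox{for all }t>0.
$$
Since $\PR(\bar Y_t=0)=0$, the case $k=0$ gives $V_{t/\e}/R\to\bar Y_t$. For general $k$ and $0\leq\varphi\leq1$, \eqref{cs} then gives
$\limsup|y_\e(t)-z_\e(t)|\leq\E[1-\varphi(\bar Y_t)]$. We conclude by letting $\varphi$ increase to ${\bf1}_{\rr\setminus\{0\}}$.
\end{proof}

\subsection{The L\'evy regime and the critical cases}\label{s6}

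Here $1\leq\beta\leq5$, and we keep the notation \eqref{not}. Let $n_\e=1/\e$ if $\beta>1$, and $n_\e=1/|\e\log\e|$ if $\beta=1$. Then
$$
R^{\beta+1}=n_\e\quad\hbox{if }\beta<5,\qquad R^6=n_\e|\log\e|\sim6n_\e\log R\quad\hbox{if }\beta=5.
$$

\begin{lem}\label{loc}
For each $t>0$, the following hold as $\e\to0$.

\vip
(a) $Z_T=O(n_\e)$ and, for $A\in\cA_m$ with $m<\beta-1$,
$$
I^\xi_T(A)=n_\e\Big(\frac{c_\beta}{c_*}\mu(A)\int_0^ty_\e(r)\dd r+o(1)\Big).
$$

(b) $V_T/R\to0$.

\vip
(c) If $\beta\geq2$ and $r$ is $\cR p^3$ or $\chi p$, then $R^{-3}I^\xi_T(r)\to0$. If $\beta=2$, this quantity is $O(1/R)$.
\end{lem}

\begin{proof}
(a) Assume first that $\beta>1$. By Lemma \ref{kap}, $M_1\leq M_{\beta+1}^{1/(\beta+1)}\leq CR$ on $[0,T]$. Hence $|\xi|\int_0^TM_1=o(T)$, and
it suffices to apply Lemma \ref{rat} to $A$ and to $1$.

Let now $\beta=1$. On $[-1,1]$, the function $F^\chi$ equals $Q=bv^2-\nu^{-1}v^2\log|v|$ for some $b\in\rr$. We apply Lemma \ref{ml} to $F^\chi$,
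with $\gamma=5/2$, at a scale $L\to\infty$ and a frequency $\zeta$ such that $\zeta L^3$ is bounded. We multiply the result by $L^2$. Since
$L^2Q_L=(b+\nu^{-1}\log L)p^2-\nu^{-1}p^2\log|p|$, and since $\cR p^2$ and $\cR(p^2\log|p|)$ lie in $\cS^{-1/2}$, we get
$$
I^\zeta_T(\chi_L)=\frac{\log L}\nu I^\zeta_T(\cR p^2)+O\Big(Z_T+L^2+L^2|\zeta|\int_0^TM_1\Big).
$$
Recall that $\mu(\cR p^2)=2\nu c_*$. If $|\zeta|\int_0^TM_1=o(Z_T)$, Lemma \ref{rat} gives
\begin{equation}\label{log}
I^\zeta_T(\chi_L)=2c_*\log L\,\big(I^\zeta_T(w)+o(Z_T)\big)+O\Big(L^2+L^2|\zeta|\int_0^TM_1\Big).
\end{equation}
We first use this three times with $\zeta=0$.

$\bullet$ With $L=T^{1/3}$, the bound $I_T(\chi_L)\leq T$ gives $Z_T=O(T/\log T)$. Hence $M_2\leq CT/\log T$ on $[0,T]$, by Lemma \ref{kap}.

$\bullet$ With $L^2=T/\sqrt{\log T}$, Chebyshev's inequality then gives $I_T(\chi_L)\sim T$. Hence $c_*Z_T\sim T/\log T\sim tn_\e$.

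$\bullet$ With $L$ any fixed multiple of $\sqrt T/\log T$, we deduce that $I_T(\chi_L)\sim T$, that is,
\begin{equation}\label{out}
I_T(\eta_L)=o(T).
\end{equation}
Finally take $\zeta=\xi$ and $L=\sqrt T/\log T=o(R)$. Then $|\xi|\int_0^TM_1=O(T/R^2)=O(\log T)$, so that \eqref{log} applies, with a last term $o(T)$.
By \eqref{cs} and \eqref{out}, $|I^\xi_T(\eta_L)|\leq I_T(\eta_{L/4})=o(T)$. Therefore $c_*I^\xi_T(w)=(I^\xi_T(1)+o(T))/\log T$. This is (a)
for $A=w$, and Lemma \ref{rat} gives the general case.

\vip
(b) Fix an even nonzero $\varphi\geq0$ in $C_c^\infty(\rr\setminus\{0\})$. The function $F=F^\varphi$ is bounded, nondecreasing in $|v|$ and positive
outside $0$. It suffices to show that $u_\e(t)=E_{t/\e}(F_R)\to0$.

We have $\int_0^tu_\e(r)\dd r\to0$. For $\beta=1$ this follows from \eqref{out}, since $L=o(R)$. For $\beta>1$ it follows from Lemma \ref{ly}-(b), since
$F(v)\leq C|v|^\delta$ for small $\delta>0$. Next, subtract \eqref{flux} at times $t'/\e<t/\e$ and use (a) with $k=0$. As $\varphi\geq0$, we get
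$u_\e(t)\leq u_\e(t')+C(t-t')+o(1)$, where $C$ does not depend on $t,t'$. Averaging over $t'\in(t-\delta,t)$ and using dominated convergence, we find
$\limsup u_\e(t)\leq C\delta$ for every small $\delta>0$.

\vip
(c) Fix a small $\delta>0$. By Lemmas \ref{cor}-(b) and \ref{rat}, $r=\cL g$ for some $g\in\cS^{1+\delta}+\cD$. By \eqref{dyn}, \eqref{cs} and \eqref{dom},
$$
R^{-3}|I^\xi_T(r)|\leq CR^{-3}M_{1+\delta}(T)+CR^{-6}\int_0^TM_{2+\delta}.
$$
The first term is $O(R^{\delta-2})$ by Lemma \ref{kap}. If $\beta>3$, the second is $O(R^{-6}T)=o(1)$ by Lemma \ref{ly}-(b). If $2\leq\beta\leq3$,
H\"older's inequality gives, with $\theta=(3-\beta+2\delta)/(2+\delta)$,
$$
\int_0^TM_{2+\delta}\leq\Big(\int_0^TM_{\beta-1-\delta}\Big)^{1-\theta}\Big(\int_0^TM_{\beta+1}\Big)^\theta\leq CT^{1+\theta}\leq CR^5.
$$
Indeed, $(\beta+1)(1+\theta)$ tends to $(\beta+1)(5-\beta)/2\leq9/2$ as $\delta\to0$.
\end{proof}

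\begin{proof}[Proof of Theorem \ref{mr}-(b)-(c)-(d)]
Let $k\neq0$. With $K_\alpha$ the modified Bessel function, and with principal branches, set
$$
\Phi(v)=\Psi\Big(-\frac{2ikv^3}{9\nu}\Big),\quad\hbox{where}\quad\Psi(z)=\frac2{\Gamma(\alpha)}z^{\alpha/2}K_\alpha(2\sqrt z).
$$
We use the following classical facts, see \cite[Chapter 10]{nist}. First, $z\Psi''+(1-\alpha)\Psi'=\Psi$, which gives $(\cB+ikv)\Phi=0$ on
$\rr\setminus\{0\}$. Second, $\Phi$ and its derivatives decay exponentially at infinity, because ${\rm Re}\sqrt z=\sqrt{|z|/2}$ for imaginary $z$.
Third, as $z\to0$,
$$
\Psi(z)=\begin{cases}
1+\frac z{1-\alpha}-\frac{\Gamma(1-\alpha)}{\Gamma(1+\alpha)}z^\alpha+O(|z|^2+|z|^{1+\alpha})&\hbox{if }\alpha\notin\{1,2\},\\
1+z\log z+Cz+O(|z^2\log z|)&\hbox{if }\alpha=1,\\
1-z-\frac12z^2\log z+O(|z|^2)&\hbox{if }\alpha=2,
\end{cases}
$$
and these expansions can be differentiated. For $\alpha<2$, put
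$$
d=\frac\pi{2\alpha\Gamma(\alpha)^2\sin(\pi\alpha/2)}\Big(\frac{2|k|}{9\nu}\Big)^\alpha.
$$
For $\alpha\neq1$, the first factor equals $\Gamma(1-\alpha)\cos(\pi\alpha/2)/\Gamma(1+\alpha)$ by the reflection formula. Hence $\Phi$ satisfies the
assumptions of Lemma \ref{ml} with the following choices, in which $b$ and $b'$ are complex numbers whose values play no role:
$$
\begin{array}{lll}
1\leq\beta<2:&Q=-d|v|^{\beta+1}+b'\sg(v)|v|^{\beta+1},&\beta+1<\gamma<3;\\[2pt]
\beta=2:&Q=-d|v|^3+b'v^3\log|v|+bv^3,&3<\gamma<4;\\[2pt]
2<\beta<5:&Q=-d|v|^{\beta+1}+b'\sg(v)|v|^{\beta+1}+bv^3,\quad&\beta+1<\gamma<\min(\beta+2,6);\\[2pt]
\beta=5:&Q=\frac{2k^2}{27\nu^2}v^6\log|v|+bv^3,&\gamma=6.
\end{array}
$$
In each case $R^{-\gamma}n_\e\to0$. By \eqref{cs} and Lemma \ref{loc}-(b), $E^\xi_T(\Phi_R)=y_\e(t)+o(1)$. Also $\xi I^\xi_T(\chi p)\to0$, by
Lemma \ref{loc}-(a) if $\beta<2$ and by Lemma \ref{loc}-(c) otherwise. Lemma \ref{ml} thus reduces to
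$$
y_\e(t)=1+I^\xi_T(\cR Q_R)+o(1).
$$

The odd terms of $Q$ do not contribute. The term $v^3$ is handled by Lemma \ref{loc}-(c). The term $\sg(v)|v|^{\beta+1}$ is handled by Lemma \ref{loc}-(a),
because $\mu$ vanishes on odd observables. When $\beta=2$, the term $v^3\log|v|$ produces $R^{-3}\cR(p^3\log|p|)-R^{-3}(\log R)\cR p^3$. Point (a) applies
to the first part, since $\cR(p^3\log|p|)$ is odd and lies in $\cS^{1/2}$, and point (c) applies to the second.

For the even term, recall that $\mu(\cR|p|^{\beta+1})=3\alpha\nu c_*$. If $\beta<5$, Lemma \ref{loc}-(a) gives \eqref{goal} with
$$
\vartheta=3\alpha\nu c_\beta\,d=|\sigma_\beta k|^\alpha.
$$
If $\beta=5$, the even part of $\cR Q_R$ is $\frac{2k^2}{27\nu^2}R^{-6}[\cR(p^6\log|p|)-(\log R)\cR p^6]$. The symbol $\cR(p^6\log|p|)$ lies in $\cS^{7/2}$ and
contributes $O(R^{-6}n_\e)=o(1)$. As $R^{-6}n_\e\log R\to1/6$, we obtain \eqref{goal} with $\vartheta=2c_5k^2/(27\nu)=\sigma_5^2k^2/2$.
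\end{proof}

\subsection{Successive measurements}

\begin{proof}[Proof of Corollary \ref{fd}]
The maps $P^\xi_tA=e^{-i\xi x/2}P_t(e^{i\xi x/2}Ae^{i\xi x/2})e^{-i\xi x/2}$ are contractions of $\cA_0$. For every state $\rho_0$, the operator
$e^{i\xi x/2}\rho_0e^{i\xi x/2}$ tends to $\rho_0$ in trace norm as $\xi\to0$. Hence $E^\xi_t(A)-\Tr(\rho_0P^\xi_tA)\to0$, uniformly in $t$ and in
$\|A\|\leq1$. With $\E[e^{ikX^\infty_t}]=e^{-\vartheta(k)t}$ and $\xi=ka_\e$, Theorem \ref{mr} therefore says that $P^\xi_{t/\e}1\to e^{-\vartheta(k)t}$ weakly$^*$.

A Gaussian integration gives
$$
\int_\rr e^{i\zeta y}\phi(x-y)A\phi(x-y)\dd y=e^{-\ell^2\zeta^2/2}e^{i\zeta x/2}(\cM A)e^{i\zeta x/2},
$$
where $\cM A$ is the average of $e^{iux}Ae^{-iux}$ over a centered Gaussian $u$ with variance $1/(4\ell^2)$. Fix $k_1,\dots,k_n\in\rr$, and put $\xi_l=k_la_\e$
and $O^\e_0=t_0=0$. Then
$$
\E\Big[\exp\Big(i\sum_{l=1}^n\xi_l(O^\e_l-O^\e_{l-1})\Big)\Big]
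=\Tr\Big(\rho_0\,P^{\xi_1}_{t_1/\e}\cM P^{\xi_2}_{(t_2-t_1)/\e}\cdots\cM P^{\xi_n}_{(t_n-t_{n-1})/\e}1\Big)+o(1).
$$

Suppose that a bounded family $A_\e\in\cA_0$ tends weakly$^*$ to a constant $c$. By Lemma \ref{cp}-(b), $B_\e=\cM A_\e-c$ tends to $0$ locally. By the
Cauchy-Schwarz inequality, for any initial state,
$$
|E^\xi_{t/\e}(B_\e)|\leq\|\Pi_NB_\e\Pi_N\|+2\|B_\e\|\,\PR(|V_{t/\e}|>N-1)^{1/2}.
$$
As $V_{t/\e}$ is tight by Theorem \ref{st}, the left-hand side tends to $0$. Thus $P^\xi_{t/\e}\cM A_\e\to c\,e^{-\vartheta(k)t}$ weakly$^*$. By induction,
starting from the right, the trace above converges to $\prod_le^{-\vartheta(k_l)(t_l-t_{l-1})}$. This is the characteristic function of the increments of $X^\infty$.
\end{proof}

\end{document}
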